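# A short proof of asymptotic normality and minimax rates for topographical mixtures with symmetric errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea, Ngueyep Tzoumpe and Vandekerkhove estimate a two-component mixture of regressions with unknown symmetric errors by minimizing a kernel-weighted U-statistic. We give a short, self-contained proof of their central limit theorem, for the same estimator and under weaker hypotheses. Their criterion is a squared norm minus a small diagonal term. One pathwise inequality then gives consistency and the mean square rate, and one differentiation gives the limit law. We also prove their minimax theorem, for which their preprint gives only hints. Two printed statements need correction: the covariance formula, and the class over which the minimax upper bound is uniform. We prove that both corrections are needed.

## 1. Setting and results

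Theorem numbers from [3], and all comments on its statements and proofs, refer to the arXiv preprint. I have not checked them against the journal text.

**The model.** The pairs $(X_k,Y_k)$, $k\le n$, are i.i.d. in $\mathbb R^d\times\mathbb R$. The design $X$ has density $\ell$. Given $X=x$, the response has density
$$g_x(y)=\pi(x)f_x(y-a(x))+(1-\pi(x))f_x(y-b(x)),$$
where $0<\pi(x)<1$ and each $f_x$ is an even density.

Write $\theta(x)=(\pi(x),a(x),b(x))$. The target $\theta_0=\theta(x_0)$ is an interior point of $\Theta=[p,P]\times\Delta$, where $0<p<P<1/2$ and $\Delta\subset\{(a,b):a\ne b\}$ is compact. For $t=(\pi,a,b)$ put
$$M_t(u)=\pi e^{iua}+(1-\pi)e^{iub}.$$
A star denotes the characteristic function. Thus $g_x^*=M_{\theta(x)}f_x^*$, and $f_x^*$ is real.

**The estimator.** Fix a kernel $K$ with $\int K=1$ and a strictly positive probability density $w$ on $\mathbb R$. Let $K_h=h^{-d}K(\cdot/h)$. The estimator $\hat\theta$ of [3] is any measurable minimizer over $\Theta$ of
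$$S_n(t)=-\frac1{4n(n-1)}\sum_{j\ne k}\int Z_j(t,u)Z_k(t,u)\,w(u)\,du,\qquad Z_k(t,u)=2i\,\Im\Big(\frac{e^{iuY_k}}{M_t(u)}\Big)K_h(X_k-x_0).$$

**Hypotheses.** Let $0<\alpha\le1$ and $L<\infty$.

- **(H1)** $|\theta(x)-\theta_0|\le L|x-x_0|^\alpha$ and $\ell(x)\le L$ for all $x$, and $\ell(x_0)>0$.
- **(H2)** The functions $\ell$ and, for each $u$, $x\mapsto f_x^*(u)$ are continuous at $x_0$.
- **(H3)** The integrals $\int(1+|z|^\alpha)|K(z)|\,dz$, $\int K^2$ and $\int u^2w(u)\,du$ are finite.

Besides $\ell(x_0)>0$, the paper [3] assumes the following.

- **(A1)** $\pi,a,b,\ell$ are $\alpha$-Hölder with constant $L_0>0$.
- **(A2)** $f_x\in L^2$ and $|f_x^*(u)-f_{x'}^*(u)|\le\varphi(u)|x-x'|^\alpha$.
- **(A3)** $\int(1+|z|^\alpha)|K|<\infty$ and $\int K^4<\infty$.
- **(A4)** $\int(u^4+\varphi)\,w<\infty$.

These imply (H1)–(H3), with $L$ depending only on $\alpha,L_0,d$. Indeed, $L^1\cap L^4\subset L^2$. Also $\ell$ is bounded, because it integrates to one and is at least $\ell(x)/2$ on the ball of radius $(\ell(x)/2L_0)^{1/\alpha}$ about $x$.

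**Notation.** A dot denotes the gradient in $t$. We write $\|F\|^2=\int|F|^2w$ and $\langle F,G\rangle=\int FG\,w$, the latter componentwise when $F$ is vector valued. Put $N=nh^d$ and
$$\gamma_0=\ell(x_0)f^*_{x_0},\qquad J=-\gamma_0\,\Im\big(\dot M_{\theta_0}/M_{\theta_0}\big),\qquad H=\int JJ^\top w,$$
$$\psi(y)=\int J(u)\,\Im\Big(\frac{e^{iuy}}{M_{\theta_0}(u)}\Big)w(u)\,du,\qquad \Omega(x)=\int\psi(y)\psi(y)^\top g_x(y)\,dy.$$
The population contrast is $S(t)=\|\ell(x_0)\,\Im(g^*_{x_0}/M_t)\|^2$.

**Theorem 1.** *Assume (H1)–(H3), $h\to0$ and $N\to\infty$.*

*(i) The density $g_{x_0}$ determines $\theta_0\in\Theta$ and $f_{x_0}$. The contrast $S$ vanishes on $\Theta$ exactly at $\theta_0$, and $H$ is positive definite.*

*(ii) $\mathbb E|\hat\theta-\theta_0|^2=O(h^{2\alpha}+1/N)$. In particular, $\hat\theta$ is consistent.*

*(iii) If also $nh^{2\alpha+d}\to0$, then*
$$\sqrt{nh^d}\,(\hat\theta-\theta_0)\ \Rightarrow\ \mathcal N(0,\mathcal S),\qquad \mathcal S=\ell(x_0)\Big(\int K^2\Big)H^{-1}\Omega(x_0)H^{-1}.$$

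For the minimax result, fix $\alpha,L_0,\varphi,K,w$ satisfying (A3)–(A4), and fix $L_*>0$. For $\rho\ge0$, let $\mathcal P_\rho$ be the class of models satisfying (A1)–(A2) with $\ell(x_0)\ge L_*$ and $\|f_{x_0}^*\|\ge\rho$. We assume it is nonempty. The class used in [3] is $\mathcal P_0$.

**Theorem 2.** *Let $R_\rho(T)=\sup_{\mathcal P_\rho}\mathbb E|T-\theta_0|^2$. The constants $c,C>0$ below do not depend on $n$ or $T$.*

*(i) If $\rho>0$ and $h\asymp n^{-1/(2\alpha+d)}$, then $R_\rho(\hat\theta)\le Cn^{-2\alpha/(2\alpha+d)}$.*

*(ii) For every $\rho\ge0$ and every estimator $T$, $R_\rho(T)\ge cn^{-2\alpha/(2\alpha+d)}$.*

*(iii) For every estimator $T$, $R_0(T)\ge c$.*

Theorem 1 contains Theorems 1–3 of [3]. Its part (iii) is the main theorem of [3], with the covariance formula corrected (Section 7).

Theorem 2(i)–(ii) is Theorem 4 of [3], with the condition $\rho>0$ added in the upper bound. By (iii), the upper bound is false for $\rho=0$. Any tight family of error laws satisfies the condition for some $\rho>0$, since its characteristic functions are equicontinuous at $0$.

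## 2. Previous work and what is new

Without covariates, identifiability is due to Bordes, Mottelet and Vandekerkhove [1] and to Hunter, Wang and Hettmansperger [6]. The latter also prove a central limit theorem for a different estimator, assuming among other things a nonsingular Hessian. The Fourier contrast is due to Butucea and Vandekerkhove [4]. Werner, Holzmann and Vandekerkhove [9] later obtained sup-norm rates for local M-estimators in a related model, where one component is known up to scale.

The only proof of Theorem 1(iii) that I know is the one in [3]. It compares with ours as follows.

| Step | In [3] | Here |
|---|---|---|
| Identifiability | Referred to [1, 4] | Lemma 1(a) |
| Nonsingular Hessian | Used without proof | Lemma 1(b) |
| Bias | Hölder estimates for $\theta,\ell,f_x^*$ | Only $\theta$ contributes |
| Consistency | Mean square error of $S_n$, a Lipschitz lemma, a covering argument | Inequality (6), which also gives the risk bound |
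| Linearization | Hoeffding decompositions of $\dot S_n$ and $\ddot S_n$, bounds on three derivatives | First derivatives only |
| Minimax rates | Hints | Section 6 |

The shortening comes from three steps.

1. We restore the diagonal of the U-statistic and bound it pathwise, so no U-statistic theory is needed.
2. We prove a global linear lower bound for the square root of the contrast, uniform in the nuisance function (Lemma 2).
3. We centre at a smoothed nuisance function. Smoothing keeps that function real, so variation in $\ell$ and $f_x$ causes no bias. This is why continuity suffices in (H2).

Several ideas are borrowed. The reduction to the symmetry of $U-U'$ in Lemma 1 is from [6]. Obtaining a rate from the triangle inequality, and linearizing inside the norm, are standard for minimum distance and moment estimators [5, 7]. The lower bound is Le Cam's two-point method, in the Cauchy–Schwarz form used in [2]. The proofs quote only textbook facts.

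## 3. Identifiability and stability

Put $m_t=1/M_t$. On the convex set $[p,P]\times\mathbb R^2$ we have $|M_t|\ge1-2P$, and hence
$$|\dot M_t(u)|\le2(1+|u|),\qquad |m_t(u)|\le C,\qquad|\dot m_t(u)|\le C(1+|u|).\tag{1}$$
The first bound holds on all of $[0,1]\times\mathbb R^2$.

**Lemma 1.** *Let $\theta\in\Theta$. Each of the following functions is nonzero for almost every $u$:*

*(a) $\Im(M_\theta/M_t)$, for $t\in\Theta\setminus\{\theta\}$;*

*(b) $v^\top\Im(\dot M_\theta/M_\theta)$, for $v\in\mathbb R^3\setminus\{0\}$.*

*Proof.* Both functions are real analytic in $u$, so it suffices to show that neither vanishes identically. Write $\theta=(\pi,a,b)$ and $t=(\pi',a',b')$.

(a) Let $U,U'$ be independent two-point variables with characteristic functions $M_\theta,M_t$. Let $\lambda,\lambda'$ be the probabilities of their larger values. If $\Im(M_\theta/M_t)\equiv0$, then $M_\theta\overline{M_t}$ is real, so $U-U'$ is symmetric.

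The two extreme values of $U-U'$ then have equal probabilities: $\lambda(1-\lambda')=(1-\lambda)\lambda'$. So $\lambda=\lambda'$, and $\pi=\min(\lambda,1-\lambda)=\pi'$. Moreover, the extreme values sum to zero and the mean is zero:
$$(a-a')+(b-b')=0,\qquad \pi(a-a')+(1-\pi)(b-b')=0.$$
Since $\pi\ne1/2$, this gives $t=\theta$.

(b) With $\delta=a-b\ne0$, direct differentiation gives
$$v^\top\Im\big(\dot M_\theta\overline{M_\theta}\big)=v_1\sin\delta u+\big(\pi^2v_2+(1-\pi)^2v_3\big)u+\pi(1-\pi)(v_2+v_3)\,u\cos\delta u.$$
The functions $\sin\delta u$, $u$ and $u\cos\delta u$ are linearly independent. Identical vanishing therefore forces $v_1=0$, $v_3=-v_2$ and $(2\pi-1)v_2=0$, so $v=0$. ∎

**Lemma 2.** *For all $B,\rho>0$ there is $c>0$ such that*
$$\|\gamma\,\Im(M_\theta/M_t)\|\ge c\,|t-\theta|$$
*for all $t,\theta\in\Theta$ and all real measurable $\gamma$ with $|\gamma|\le B$ and $\|\gamma\|\ge\rho$.*

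*Proof.* Otherwise there are $t_j\neq\theta_j$ and admissible $\gamma_j$ with $\|\gamma_jQ_j\|\to0$, where
$$Q_j=\frac{\Im(M_{\theta_j}/M_{t_j})}{|\theta_j-t_j|}=\Im\left(\frac{M_{\theta_j}-M_{t_j}}{|\theta_j-t_j|\,M_{t_j}}\right).$$
Pass to a subsequence along which $\gamma_jQ_j\to0$ almost everywhere, $t_j\to t$, $\theta_j\to\theta$, and $(\theta_j-t_j)/|\theta_j-t_j|\to v$.

Then $Q_j$ converges pointwise. The limit is $\Im(M_\theta/M_t)/|\theta-t|$ if $t\ne\theta$, and $v^\top\Im(\dot M_\theta/M_\theta)$ if $t=\theta$. By Lemma 1 it is nonzero almost everywhere, so $\gamma_j\to0$ almost everywhere. Dominated convergence now contradicts $\|\gamma_j\|\ge\rho$. ∎

**Proof of Theorem 1(i).** The function $\gamma_0$ is continuous and $\gamma_0(0)>0$, so $\|\gamma_0\|>0$. By Lemma 1(a), $S(t)=\|\gamma_0\Im(M_{\theta_0}/M_t)\|^2$ vanishes exactly at $\theta_0$.

If $g_{x_0}^*=M_t\tilde f^*$ with $t\in\Theta$ and $\tilde f$ even, then $S(t)=0$. Hence $t=\theta_0$ and $\tilde f^*=f_{x_0}^*$. Finally, $v^\top Hv=\|v^\top J\|^2>0$ for $v\neq0$, by Lemma 1(b). ∎

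## 4. The rate: proof of Theorem 1(ii)

Put
$$\kappa_k=\frac1N K\Big(\frac{X_k-x_0}h\Big),\qquad q=\sum_k\kappa_k^2,\qquad \hat G(u)=\sum_k\kappa_ke^{iuY_k},\qquad F_t=\Im(m_t\hat G).$$
By independence,
$$\mathbb E|\hat G(u)-\mathbb E\hat G(u)|^2\le\mathbb Eq\le\frac LN\int K^2.\tag{2}$$

**The criterion.** Expanding the square gives
$$\frac{n-1}nS_n(t)=\|F_t\|^2-D(t),\qquad D(t)=\sum_k\kappa_k^2\int\big[\Im(m_t(u)e^{iuY_k})\big]^2w(u)\,du.\tag{3}$$
By (1), $0\le D\le Cq$ and $|\dot D|\le Cq$. Differentiation under the integral sign, here and below, is justified by (1) and (H3).

**The centring.** We have $\mathbb E\hat G=M_{\theta_0}\gamma_h+r_h$, where, with $x=x_0+hz$,
$$\gamma_h=\int K(z)\,\ell(x)f_x^*\,dz,\qquad r_h=\int K(z)\,\ell(x)f_x^*\,\big(M_{\theta(x)}-M_{\theta_0}\big)\,dz.$$
The function $\gamma_h$ is real and bounded by $B=L\int|K|$. By (H2) and dominated convergence, it tends to $\gamma_0$ pointwise and in norm. Thus $\|\gamma_h\|\ge\|\gamma_0\|/2$ for small $h$. By (1) and (H1),
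$$|r_h(u)|\le C(1+|u|)h^\alpha,\qquad\text{so}\qquad\|r_h\|\le Ch^\alpha.\tag{4}$$

Let $\zeta=\hat G-M_{\theta_0}\gamma_h$. Then $\mathbb E\zeta=r_h$, and $\mathbb E\|\zeta\|^2\le C(h^{2\alpha}+1/N)$ by (2) and (4). Since $\gamma_h$ is real,
$$F_t=\gamma_h\,\Im(M_{\theta_0}/M_t)+\Im(m_t\zeta),\qquad\text{and in particular}\qquad F_{\theta_0}=\Im(m_{\theta_0}\zeta).$$

**The pathwise inequality.** From $S_n(\hat\theta)\le S_n(\theta_0)$ and (3),
$$\|F_{\hat\theta}\|\le\|F_{\theta_0}\|+C\sqrt q\le C(\|\zeta\|+\sqrt q).\tag{5}$$
For small $h$, Lemma 2 and the triangle inequality give
$$c\,|\hat\theta-\theta_0|\le\|\gamma_h\,\Im(M_{\theta_0}/M_{\hat\theta})\|\le\|F_{\hat\theta}\|+C\|\zeta\|\le C(\|\zeta\|+\sqrt q).\tag{6}$$
Squaring and taking expectations yields
$$\mathbb E|\hat\theta-\theta_0|^2\le C(h^{2\alpha}+1/N).\tag{7}$$
The constant depends only on $\Theta,K,w,\alpha,L$ and a lower bound for $\|\gamma_h\|$. ∎

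## 5. The limit law: proof of Theorem 1(iii)

Now $h^\alpha=o(N^{-1/2})$. By (2), (5) and (6),
$$|\hat\theta-\theta_0|+\|F_{\hat\theta}\|=O_P(N^{-1/2}),\qquad q=O_P(1/N).\tag{8}$$

**Step 1: the gradient converges.** Let $G=M_{\theta_0}\gamma_0$. Then $J=\Im(\dot m_{\theta_0}G)$, whereas $\dot F_t=\Im(\dot m_t\hat G)$. So
$$\|\dot F_t-J\|\le C\,\|(1+|u|)(\hat G-G)\|+L\,\|\dot m_t-\dot m_{\theta_0}\|.$$
We have $|\mathbb E\hat G|\le B$ and $\mathbb E\hat G\to G$ pointwise. By (2) and dominated convergence, the first term tends to zero in mean square. The second tends to zero as $t\to\theta_0$, again by dominated convergence. Therefore
$$\eta:=\sup_{t\in[\theta_0,\hat\theta]}\|\dot F_t-J\|=o_P(1),$$
where the supremum is over the segment from $\theta_0$ to $\hat\theta$. This segment lies in $[p,P]\times\mathbb R^2$.

**Step 2: linearization.** With probability tending to one, $\hat\theta$ is interior to $\Theta$. Then (3) gives $2\langle\dot F_{\hat\theta},F_{\hat\theta}\rangle=\dot D(\hat\theta)$, so
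$$|\langle J,F_{\hat\theta}\rangle|\le\eta\,\|F_{\hat\theta}\|+Cq.$$
Integrating $\dot F_t$ along the segment gives
$$\big|\langle J,F_{\hat\theta}\rangle-\langle J,F_{\theta_0}\rangle-H(\hat\theta-\theta_0)\big|\le\eta\,\|J\|\,|\hat\theta-\theta_0|.$$
By (8), both right-hand sides are $o_P(N^{-1/2})$. Since $\langle J,F_{\theta_0}\rangle=\sum_k\kappa_k\psi(Y_k)$, we obtain
$$\sqrt N\,H(\hat\theta-\theta_0)=-\sum_{k=1}^n\xi_k+o_P(1),\qquad \xi_k=\frac1{\sqrt N}K\Big(\frac{X_k-x_0}h\Big)\psi(Y_k).\tag{9}$$

**Step 3: the sum.** We use the Lindeberg–Feller theorem [8, Proposition 2.27] for arrays with i.i.d. rows. It gives $\sum_k\xi_k\Rightarrow\mathcal N(0,\Gamma)$ provided that
$$n\mathbb E\xi_1\to0,\qquad n\mathbb E\xi_1\xi_1^\top\to\Gamma,\qquad n\mathbb E\big[|\xi_1|^2;\,|\xi_1|>\epsilon\big]\to0\ \text{ for all }\epsilon>0.$$

For the mean, (4) gives
$$n\mathbb E\xi_1=\sqrt N\,\langle J,\Im(m_{\theta_0}r_h)\rangle=O(\sqrt N h^\alpha)\to0.$$

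The function $\psi$ is bounded and continuous, and $g_x^*\to g_{x_0}^*$ pointwise as $x\to x_0$. So $\Omega$ is bounded and, by Lévy's continuity theorem, continuous at $x_0$. Hence
$$n\mathbb E\xi_1\xi_1^\top=\int K(z)^2\,(\ell\,\Omega)(x_0+hz)\,dz\ \to\ \Gamma:=\ell(x_0)\Big(\int K^2\Big)\Omega(x_0).$$

Finally, since $K\in L^2$ and $N\to\infty$,
$$n\mathbb E\big[|\xi_1|^2;\,|\xi_1|>\epsilon\big]\le L\|\psi\|_\infty^2\int K^2\,\mathbf 1\big\{|K|\,\|\psi\|_\infty>\epsilon\sqrt N\big\}\to0.$$
As $H$ is invertible, (9) proves the claim. ∎

This completes the proof of the main theorem.

## 6. Minimax rates: proof of Theorem 2

**(i)** Under (A1)–(A3), $|\gamma_h-\gamma_0|\le C(1+\varphi)h^\alpha$ and $|\gamma_h-\gamma_0|\le2B$. Multiplying these bounds and using (A4) gives $\|\gamma_h-\gamma_0\|^2\le Ch^\alpha$ uniformly over $\mathcal P_\rho$.

So $\|\gamma_h\|\ge L_*\rho/2$ for all $n$ beyond a threshold common to the class, and (7) holds uniformly. The finitely many smaller $n$ are covered by $|\hat\theta-\theta_0|\le\operatorname{diam}\Theta$.

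**(ii)** Take $\ell$ and $f=f_{x_0}$ from any member of $\mathcal P_\rho$, and use $f$ as the error density at every $x$. Fix an interior point $(\pi,a,b)$ of $\Theta$ and $0<\epsilon<\min(L_0,P-\pi)$. Let $h=n^{-1/(2\alpha+d)}$.

Model 0 has constant parameter $(\pi,a,b)$. Model 1 replaces $\pi$ by $\pi+s(x)$, where
$$s(x)=\epsilon\,(h^\alpha-|x-x_0|^\alpha)_+.$$
Both models lie in $\mathcal P_\rho$, and their targets $\theta^0,\theta^1$ are $\epsilon h^\alpha$ apart. Their conditional densities satisfy
$$|g_x^1-g_x^0|=s(x)\,|f(\cdot-a)-f(\cdot-b)|\le s(x)\,g_x^0/p.$$
Under model 0, the likelihood ratio of one observation therefore has mean one and variance at most $p^{-2}\int s^2\ell\le Ch^{2\alpha+d}=C/n$. The likelihood ratio $\Lambda$ of the whole sample thus satisfies $\mathbb E_0\Lambda^2\le e^C$. By Cauchy–Schwarz,
$$\epsilon h^\alpha\le\mathbb E_1|T-\theta^1|+\mathbb E_0\big[\Lambda\,|T-\theta^0|\big]\le(1+e^{C/2})\,R_\rho(T)^{1/2}.$$

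**(iii)** Take two distinct constant parameters $\theta,\theta'$ in the interior of $\Theta$, a common admissible $\ell$, and $\mathcal N(0,\sigma^2)$ errors. Both models lie in $\mathcal P_0$ for every $\sigma$.

The error density satisfies $\int|f(y-s)-f(y)|\,dy\le|s|/\sigma$. So for fixed $n$, the total variation distance between the two sample laws $\mathbb P,\mathbb P'$ tends to zero as $\sigma\to\infty$. Since $|T-\theta|^2+|T-\theta'|^2\ge|\theta-\theta'|^2/2$,
$$2R_0(T)\ge\tfrac12|\theta-\theta'|^2\int\min(d\mathbb P,d\mathbb P')\ \longrightarrow\ \tfrac12|\theta-\theta'|^2.\qquad∎$$

## 7. Remarks on the printed statements

**The covariance.** The matrices defined in [3, Theorem 3] are, in our notation, $\mathcal I=-H/2$ and $\Sigma=-4\Omega(x_0)$. Our formula therefore reads
$$\mathcal S=-\frac{\ell(x_0)\int K^2}{16}\;\mathcal I^{-1}\Sigma\,\mathcal I^{-1}.$$
The printed matrix $\frac14\mathcal I^{-1}\Sigma\,\mathcal I$ has trace $-\operatorname{tr}\Omega(x_0)$. We now show that $\Omega(x_0)$ is positive definite. It follows that the printed matrix is not a covariance matrix, and that our limit law is nondegenerate.

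Suppose $v^\top\Omega(x_0)v=0$, and put $\chi=v^\top\psi$. By (H3), $\chi$ is $C^1$ with bounded derivative. It vanishes almost everywhere on $\{g_{x_0}>0\}$. So does $\chi'$, because the zeros of $\chi$ at which $\chi'\ne0$ are isolated. With $\varepsilon\sim f_{x_0}$, the function
$$t=(\pi,a,b)\ \mapsto\ \pi\,\mathbb E\chi(a+\varepsilon)+(1-\pi)\,\mathbb E\chi(b+\varepsilon)$$
therefore has zero gradient at $\theta_0$. By Fubini, this function equals $\langle v^\top J,\ f_{x_0}^*\Im(M_t/M_{\theta_0})\rangle$, whose gradient at $\theta_0$ is $-Hv/\ell(x_0)$. Hence $v=0$.

**Smoothness above one.** A remark in [3] mentions, without proof, an extension to $\alpha>1$. Our proof of Theorem 1 uses the Hölder condition only through the continuity of $\theta$ at $x_0$ and the bound $\|r_h\|\le Ch^\alpha$.

Let $k<\alpha\le k+1$ with $k$ a positive integer. Replace the Hölder condition in (H1) by the following assumptions:

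- $\pi,a,b,\ell$ have finite Hölder norms of order $\alpha$;
- $x\mapsto f_x^*(u)$ has Hölder norm of order $\alpha$ at most $\Phi(u)$;
- the moments of $K$ of orders $1,\dots,k$ vanish.

The function $x\mapsto\ell(x)f_x^*(u)(M_{\theta(x)}(u)-M_{\theta_0}(u))$ vanishes at $x_0$ and has Hölder norm at most $C(1+|u|)^\alpha\Phi(u)$. Taylor's formula gives $|r_h(u)|\le C(1+|u|)^\alpha\Phi(u)h^\alpha$. Theorem 1 therefore holds for this $\alpha$ whenever $\int(1+|u|)^{2\alpha}\Phi^2w<\infty$. The remark in [3] does not state this integrability condition, and I do not claim the extension without it.

## References

1. L. Bordes, S. Mottelet, P. Vandekerkhove. Semiparametric estimation of a two-component mixture model. *Ann. Statist.* 34 (2006), 1204–1232.
2. L. D. Brown, M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996), 2524–2535.
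3. C. Butucea, R. Ngueyep Tzoumpe, P. Vandekerkhove. Semiparametric topographical mixture models with symmetric errors. arXiv:1402.2243 (2014). Journal version: *Bernoulli* 23 (2017), 825–862.
4. C. Butucea, P. Vandekerkhove. Semiparametric mixtures of symmetric distributions. *Scand. J. Stat.* 41 (2014), 227–239; arXiv:1111.2247.
5. L. P. Hansen. Large sample properties of generalized method of moments estimators. *Econometrica* 50 (1982), 1029–1054.
6. D. R. Hunter, S. Wang, T. P. Hettmansperger. Inference for mixtures of symmetric distributions. *Ann. Statist.* 35 (2007), 224–251; arXiv:0708.0499.
7. A. Pakes, D. Pollard. Simulation and the asymptotics of optimization estimators. *Econometrica* 57 (1989), 1027–1057.
8. A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.
9. H. Werner, H. Holzmann, P. Vandekerkhove. Adaptive estimation in the supremum norm for semiparametric mixtures of regressions. *Electron. J. Stat.* 14 (2020), 1816–1871.
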